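\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matQ}{\mathbb{Q}}
\newcommand{\matR}{\mathbb{R}}
\newcommand{\matC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\gA}{\mathfrak{g}_{\mathcal{A}^\vee}}
\newcommand{\gN}{{}_N\mathfrak{g}_{\mathcal{A}^\vee}}
\newcommand{\pol}{\mathrm{pol}^0}
\newcommand{\reg}{\mathrm{reg}_{\mathrm{an}}}
\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\aCH}{\widehat{\mathrm{CH}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
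\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Norm compatible Green currents and the polylogarithm]
{\textbf{NORM COMPATIBLE GREEN CURRENTS AND THE POLYLOGARITHM ON ABELIAN SCHEMES}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The regulator of the degree zero polylogarithm of an abelian scheme is given by the Maillot-R\"ossler current. This was proved by Kings and R\"ossler and again by Kings and Scarponi. We deduce it from an elementary uniqueness statement: on an abelian scheme of relative dimension $g$, a cycle of codimension $g$ has at most one norm compatible Green current. The proof uses neither the Poincar\'e bundle, nor arithmetic Chow groups, nor Betti cohomology. The same method recovers and strengthens the axiomatic characterization of the current due to Kings and Scarponi.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

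Maillot and R\"ossler \cite{MR} attached a canonical Green current $\gA$ to the zero section $S_0$ of an abelian scheme $\cA\to S$ of relative dimension $g$. It is fixed by all the operators $[n]_*$, and away from $S_0$ it is expressed by the higher analytic torsion of the Poincar\'e bundle. For $g=1$ it comes from a Siegel function.

Siegel functions also have a motivic generalization, the degree zero part
$\pol\in H^{2g-1}_{\cM}(\cA\setminus\cA[N],g)$ of Kings' polylogarithm. Kings and R\"ossler \cite{KR} showed that the two generalizations agree in analytic Deligne cohomology:
\[
 -2\cdot\reg(\pol)=(2\pi i)^{g-1}\bigl([N]^*\gA-N^{2g}\gA\bigr)\big|_{\cA\setminus\cA[N]}.
\]
Their proof passes through the moduli space of abelian varieties to a product of elliptic curves.

The simplest earlier proof that we know is that of Kings and Scarponi \cite[Theorem 8]{KS}. It starts from the vanishing of $([N]^*-N^{2g})(S_0,\gA)$ in the arithmetic Chow group, which comes from the geometry of the Poincar\'e bundle \cite[Section 5]{Sc}. The exact sequence of Gillet and Soul\'e then lifts the current to motivic cohomology, and the lift is moved into weight zero. Finally the lift is identified with $\pol$, by an injectivity lemma from \cite{KR} and a residue computation in Betti cohomology with supports.

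The proof given here needs none of these steps. A class in $H^{2g-1}_{\cM}(\cA\setminus\cA[N],g)$ is represented by rational functions $f_W$ on subvarieties $W$ of codimension $g-1$. The current $-\sum\log|f_W|^2\,\delta_W$, which computes its regulator, is defined on all of $\cA$. In this way both sides of the formula come from norm compatible Green currents for the cycle $\cA[N]-N^{2g}S_0$. Their difference is the class of a smooth form of degree $2g-2$. But a geometric series of Fourier coefficients inverts $1-[n]_*$ on smooth forms of degree less than $2g$ (Lemma \ref{key}), so the difference is zero (Theorem \ref{main}). Besides the definitions of the two classes we use only general facts about smooth varieties: the regularity theorem for $\ddc$, and the description of $H^{2g-1}_{\cM}(-,g)$ and its regulator by rational functions. Both also underlie the lifting step in \cite{KS}.

The lemma shows moreover that norm compatibility alone determines $\gA$ among the Green currents for $S_0$. So the axiom involving the arithmetic Chow group can be dropped from the characterizations in \cite{MR} and \cite{KS} (Proposition \ref{char}). We also obtain a short proof of the characterization \cite[Theorem 11]{KS} of the arithmetic class $(S_0,\gA)$, together with its analogue for push-forwards (Theorem \ref{uniq}).

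Several of the ideas have precedents. The closest one to Lemma \ref{key} is in \cite[Section 2]{MR}, where $1-[n]_*$ is inverted, by means of the Leray spectral sequence, on the finite dimensional space of classes that come from Deligne-Beilinson cohomology. Inverting it on all smooth forms spares us from showing that the difference lies in that space. The smooth trivialization of $\cA(\matC)$ that we use appears in \cite[Theorem 9]{KS}, on eigenforms of $[n]^*$. Fibrewise Fourier series are a standard tool for polylogarithmic currents \cite{Le,BKL}, and our computation is the familiar one for the transfer operator of an expanding map of a torus. Describing a class by its divisor and its invariance under norms follows Kato \cite[Proposition 1.3]{Ka}. Sharifi and Venkatesh \cite{SV} apply this principle to the Gersten complex of the square of an elliptic curve.

The paper is organized as follows. Section \ref{sec:prelim} states the general facts we need and Section \ref{sec:review} recalls the two classes. Section \ref{sec:comp} contains the whole proof of the comparison. Section \ref{sec:char} derives the axiomatic characterizations.

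\section{Preliminaries on currents, motivic cohomology and the regulator}\label{sec:prelim}

Let $k$ be a subfield of $\matC$, with a finite nonempty set of complex embeddings that is stable under conjugation. In this section $X$ is a smooth quasi-projective $k$-scheme. We write $X(\matC)$ for the disjoint union of its complex points over these embeddings, and $F_\infty$ for the complex conjugation on $X(\matC)$.

\subsection{Green currents and analytic Deligne cohomology}
Let $E^{p,q}(X)$ and $D^{p,q}(X)$ be the spaces of complex valued smooth forms and of currents of type $(p,q)$ on $X(\matC)$. A tilde denotes the quotient by $\im\partial+\im\overline\partial$. The classes of real elements on which $F_\infty^*$ acts by $(-1)^p$ form the subspaces $\tilde E^{p,p}(X_\matR)\subset\tilde E^{p,p}(X)$ and $\tilde D^{p,p}(X_\matR)\subset\tilde D^{p,p}(X)$. Put $\ddc=\frac{i}{2\pi}\partial\overline\partial$. The regularity theorem \cite[Theorem 1.2.2]{GS} says that the natural map is an isomorphism
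\begin{equation}\label{eq:smooth}
 \tilde E^{p,p}(X)\cong\{x\in\tilde D^{p,p}(X)\mid \ddc x\text{ is smooth}\}.
\end{equation}
A \emph{Green current} for a cycle $z\in Z^p(X)_\matQ$ is a class $h\in\tilde D^{p-1,p-1}(X_\matR)$ such that $\ddc h+\delta_z$ is smooth. As in \cite{KS}, we use the identification \cite[Section 2]{Bu}
\[
 H^{2p-1}_{D^{\mathrm{an}}}(X_\matR,\matR(p))
 =\{x\in(2\pi i)^{p-1}\tilde E^{p-1,p-1}(X_\matR)\mid \ddc x=0\}.
\]
By \eqref{eq:smooth}, this is a subspace of $\tilde D^{p-1,p-1}(X)$.

\subsection{Motivic cohomology and $K_1$-chains}\label{sec:chains}
Let $X^{(j)}$ be the set of integral closed subschemes of codimension $j$. The group of $K_1$-chains modulo tame symbols is
\[
 C^p(X):=\coker\Bigl(\bigoplus_{V\in X^{(p-2)}}K_2(k(V))\longrightarrow
 \bigoplus_{W\in X^{(p-1)}}k(W)^*\Bigr)\otimes\matQ .
\]
Chains can be restricted to open subschemes, and pushed forward along finite \'etale maps by taking norms. For a chain $f=(f_W)$ put
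\[
 \dv f:=\sum_W\dv f_W,\qquad \ell(f):=-\sum_W\log|f_W|^2\,\delta_W .
\]
We use three standard facts.
\begin{itemize}
\item[(A)] These formulas define maps $\dv:C^p(X)\to Z^p(X)_\matQ$ and $\ell:C^p(X)\to\tilde D^{p-1,p-1}(X_\matR)$. They commute with open restriction and finite \'etale push-forward, and satisfy the Poincar\'e-Lelong equation
\[
 \ddc\ell(f)+\delta_{\dv f}=0 .
\]
See \cite[3.3.3, 3.3.5 and 3.6.1]{GS}.

\item[(B)] For $H^i_{\cM}(X,j):=\mathrm{Gr}^j_\gamma K_{2j-i}(X)\otimes\matQ$, the coniveau spectral sequence gives an identification
\[
 H^{2p-1}_{\cM}(X,p)=\{f\in C^p(X)\mid\dv f=0\},
\]
compatible with the same two operations. If $Z\subset X$ is smooth and closed of codimension $p$, the residue $H^{2p-1}_{\cM}(X\setminus Z,p)\to H^0_{\cM}(Z,0)$ sends a chain to its divisor on $X$. See \cite[\S7.5]{Qu} and \cite[Th\'eor\`eme 4]{So}.

\item[(C)] The regulator $\reg:H^{2p-1}_{\cM}(X,p)\to H^{2p-1}_{D^{\mathrm{an}}}(X_\matR,\matR(p))$, that is, Beilinson's regulator followed by the forgetful map to analytic Deligne cohomology, is given by
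\[
 \reg(f)=(2\pi i)^{p-1}\sum_W\log|f_W|\,\delta_W=-\tfrac12(2\pi i)^{p-1}\ell(f).
\]
See \cite[\S3]{Ja} and \cite[3.5]{GS}, and \cite[Chapters 1, 5 and 6]{BKK} for an account in the quasi-projective setting.
\end{itemize}
The normalizations are the usual ones: a uniformizer has residue $1$, a unit $u$ has regulator $\log|u|$, and the regulator commutes with Gysin maps.

\section{Review of the two classes}\label{sec:review}

Let $S$ be smooth and quasi-projective over $k$, and let $\pi:\cA\to S$ be an abelian scheme of relative dimension $g\ge1$ with zero section $S_0\subset\cA$. Treating the components of $S$ separately, we assume that $S$ is connected. Fix $N>1$ and put $U:=\cA\setminus\cA[N]$.

\subsection{The class $\pol$}
Fix an integer $a>1$ prime to $N$. The trace operator $\tr_{[a]}$ on $H^{2g-1}_{\cM}(U,g)$ is the restriction to $[a]^{-1}U=\cA\setminus\cA[aN]$ followed by $[a]_*$. A superscript $(0)$ denotes the subspace of elements killed by a power of $1-\tr_{[a]}$. The following definition is that of \cite{KR}, where existence and uniqueness are Corollary 2.2.2.

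\begin{defi}\label{def:pol}
The class $\pol$ is the unique element of $H^{2g-1}_{\cM}(U,g)^{(0)}$ whose residue along $\cA[N]\setminus S_0$ is the fundamental class.
\end{defi}

\subsection{The class $\gA$}
Let $\overline{\mathcal P}$ be the Poincar\'e bundle on $\cA\times_S\cA^\vee$ with its canonical metric, and let $p_1$ be the projection to $\cA$.

\begin{defi}[{\cite[Theorem 1.1]{MR}}]\label{def:MR}
The Maillot-R\"ossler current is the unique class $\gA\in\tilde D^{g-1,g-1}(\cA_\matR)$ such that
\begin{enumerate}
\item[(a)] $\gA$ is a Green current for $S_0$,
\item[(b)] $(S_0,\gA)=(-1)^gp_{1,*}\bigl(\widehat{\mathrm{ch}}(\overline{\mathcal P})\bigr)^{(g)}$ in the arithmetic Chow group $\aCH^g(\cA)_\matQ$,
\item[(c)] $[n]_*\gA=\gA$ for all $n\ge1$.
\end{enumerate}
\end{defi}

Property (b) will not be used in the comparison. Since $[N]$ is \'etale, currents can be pulled back along it, and we put
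\[
 \gN:=[N]^*\gA-N^{2g}\gA .
\]

\section{The comparison of $\pol$ with $\gA$}\label{sec:comp}

\subsection{Uniqueness of norm compatible Green currents}

\begin{lemma}\label{key}
Let $n\ge2$ and $p+q<2g$. Then $1-[n]_*$ is bijective on $E^{p,q}(\cA)$ and on $\tilde E^{p,q}(\cA)$.
\end{lemma}

\begin{proof}
The operator $[n]_*$ preserves types, and $\tilde E^{p,q}$ is the cokernel of the $[n]_*$-equivariant map $(\partial,\overline\partial):E^{p-1,q}\oplus E^{p,q-1}\to E^{p,q}$. So it suffices to prove bijectivity on the smooth forms of each total degree less than $2g$.

Unique local solutions glue, so we may work over a coordinate ball $B\subset S(\matC)$. A basis of the period lattice identifies $\pi^{-1}(B)$ with $B\times(\matR/\matZ)^{2g}$ as a smooth manifold, with $[n](s,t)=(s,nt)$. Let $u=\sum_{\nu\in\matZ^{2g}}u_\nu(s)e^{2\pi i\nu\cdot t}$ be a smooth function. Summing over the $n^{2g}$ sheets of $[n]$ gives
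\[
 [n]_*(u\,ds_I\wedge dt_J)=\lambda\sum_\nu u_{n\nu}(s)e^{2\pi i\nu\cdot t}\,ds_I\wedge dt_J,
 \qquad\lambda:=n^{2g-|J|}.
\]
Here $1<\lambda\le n^{2g}$, because $|J|<2g$. Thus we must show that for each smooth $v$ there is exactly one smooth $u$ with
\[
 u_\nu-\lambda u_{n\nu}=v_\nu\qquad\text{for all }\nu .
\]
Recall that a Fourier series defines a smooth function if and only if its coefficients are smooth and each of their derivatives $\partial_s^\alpha$ is $O(|\nu|^{-M})$ for every $M$, locally uniformly in $s$. In particular, if $u$ is smooth and $\nu\neq0$, then $\lambda^ru_{n^r\nu}\to0$ as $r\to\infty$. So the only possible solution is
\[
 u_0=\frac{v_0}{1-\lambda},\qquad u_\nu=\sum_{r\ge0}\lambda^rv_{n^r\nu}\quad(\nu\ne0).
\]
These formulas do define a smooth solution. Indeed, for $M\ge2g+1$ we have $\lambda n^{-M}\le\frac12$, so a bound $|\partial_s^\alpha v_\nu|\le C|\nu|^{-M}$ for all $\nu\ne0$ gives uniform convergence and $|\partial_s^\alpha u_\nu|\le2C|\nu|^{-M}$.
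\end{proof}

\begin{cor}\label{green}
Let $n\ge2$. A cycle in $Z^g(\cA)_\matQ$ has at most one Green current that is killed by a power of $1-[n]_*$.
\end{cor}

\begin{proof}
By \eqref{eq:smooth}, the difference of two such currents lies in $\tilde E^{g-1,g-1}(\cA)$. On this space $1-[n]_*$ is injective by Lemma \ref{key}.
\end{proof}

\subsection{The comparison theorem}

\begin{theo}[\cite{KR}, \cite{KS}]\label{main}
In $H^{2g-1}_{D^{\mathrm{an}}}(U_\matR,\matR(g))$ one has
\[
 -2\cdot\reg(\pol)=(2\pi i)^{g-1}(\gN)|_U .
\]
\end{theo}

\begin{proof}
The group $C^g$ involves only points of codimension less than $g$, so
\[
 C^g(\cA)=C^g(U)=C^g([a]^{-1}U).
\]
By (B) we may therefore regard $\pol$ as an element $f\in C^g(\cA)$, and $\tr_{[a]}$ becomes the operator $[a]_*$ on $C^g(\cA)$. Definition \ref{def:pol} now says that $f$ is killed by a power of $1-[a]_*$, and that $\dv f=\cA[N]-cS_0$ for some $c\in\matQ$. Since $\pi$ is proper and lowers the dimension of every $W\in\cA^{(g-1)}$, we have $\pi_*\dv f=0$ \cite[Proposition 1.4]{Fu}. Hence $c=N^{2g}$. By (A), $\ell(f)$ is a Green current for $\cA[N]-N^{2g}S_0$ that is killed by a power of $1-[a]_*$.

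By property (a), $\gN$ is a Green current for the same cycle. As $a$ is prime to $N$, the map $[N]$ sends each fibre $[a]^{-1}(x)$ bijectively onto $[a]^{-1}(Nx)$, so $[a]_*[N]^*=[N]^*[a]_*$ on currents. By property (c), $\gN$ is therefore killed by $1-[a]_*$.

Corollary \ref{green} now gives, on all of $\cA$,
\begin{equation}\label{eq:global}
 (\dv f,\ell(f))=(\cA[N]-N^{2g}S_0,\ \gN).
\end{equation}
Restricting to $U$ and applying (C) proves the theorem.
\end{proof}

\section{Axiomatic characterizations of the Maillot-R\"ossler current}\label{sec:char}

The group $\aCH^g(\cA)_\matQ$ consists of the pairs $(z,h)$, with $z\in Z^g(\cA)_\matQ$ and $h$ a Green current for $z$, modulo the pairs $(\dv f,\ell(f))$. The operators $[n]^*$ and $[n]_*$ act componentwise and satisfy $[n]_*[n]^*=n^{2g}$. Let $\zeta:\aCH^g(\cA)_\matQ\to\CH^g(\cA)_\matQ$ be the map that forgets $h$.

Like \cite{KS}, we use in this section a consequence of the decomposition of the motive of $\cA$ by Deninger and Murre: $H^{2g-1}_{\cM}(\cA,g)$ is a direct sum of generalized eigenspaces of $[n]_*$. See \cite[Theorem 3.1]{DM} and \cite[Proposition 2.2.1]{KR}.

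\begin{lemma}\label{chow}
For $n\ge2$ the operator $T:=1-[n]_*$ is injective on $\ker\zeta$.
\end{lemma}

\begin{proof}
By \eqref{eq:smooth} and (B) we have $\ker\zeta=\tilde E^{g-1,g-1}(\cA_\matR)/L$, where $L:=\ell(H^{2g-1}_{\cM}(\cA,g))$. By the decomposition just recalled, $L$ is a union of finite dimensional $T$-stable $\matQ$-vector spaces. Since $T$ is injective on $\tilde E^{g-1,g-1}(\cA)$ by Lemma \ref{key}, we get $TL=L$. So if $Tx\in L$, then $Tx=Ty$ for some $y\in L$, and $x=y$.
\end{proof}

\begin{theo}\label{uniq}
Let $n\ge2$ and let $\widehat\xi\in\aCH^g(\cA)_\matQ$ satisfy $\zeta(\widehat\xi)=S_0$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\widehat\xi=(S_0,\gA)=(-1)^gp_{1,*}\bigl(\widehat{\mathrm{ch}}(\overline{\mathcal P})\bigr)^{(g)}$,
\item[(ii)] $([n]^*-n^{2g})^r\,\widehat\xi=0$ for some $r\ge1$,
\item[(iii)] $(1-[n]_*)^r\,\widehat\xi=0$ for some $r\ge1$.
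\end{enumerate}
\end{theo}

\begin{rem}
The implication (ii)$\Rightarrow$(i) is \cite[Theorem 11]{KS}. The remark following that theorem notes the equivalence of the pull-back and push-forward conditions in a different setting, that of K\"unnemann's Arakelov Chow groups over a ring of integers.
\end{rem}

\begin{proof}
Equation \eqref{eq:global} with $N=n$ shows that (i) implies (ii). Expanding binomially and using $[n]_*[n]^*=n^{2g}$, we find
\[
 ([n]_*)^r\,([n]^*-n^{2g})^r=n^{2gr}(1-[n]_*)^r,
\]
so (ii) implies (iii). If (iii) holds, then $\widehat\xi-(S_0,\gA)$ lies in $\ker\zeta$ and is killed by $(1-[n]_*)^r$, by property (c). It vanishes by Lemma \ref{chow}. The second equality in (i) is property (b).
\end{proof}

The last statement is \cite[Proposition 12]{KS} with one of its three axioms removed. Its second part amounts to the injectivity of $\reg$ in weight zero, which is due to \cite{KR}; we include a direct argument.

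\begin{prop}\label{char}
The class $\gA$ is the only Green current for $S_0$ that is fixed by $[m]_*$ for some $m>1$. The class $\pol$ is the only element $\psi\in H^{2g-1}_{\cM}(U,g)^{(0)}$ with $-2\cdot\reg(\psi)=(2\pi i)^{g-1}(\gN)|_U$.
\end{prop}

\begin{proof}
The first claim is a case of Corollary \ref{green}. For the second, regard $\psi-\pol$ as an element $f\in C^g(\cA)$. By Definition \ref{def:pol} it suffices to show that $\dv f=0$.

Let $h$ be a current representing $\ell(f)$. By Theorem \ref{main} and (C), its restriction to $U(\matC)$ lies in $\im\partial+\im\overline\partial$, so $\mathrm{d}^ch$ is exact on $U(\matC)$. Over a ball $B\subset S(\matC)$, the set $\cA[N](\matC)$ is a disjoint union of sections. Choose one of them and let $\mu$ be its multiplicity in $\dv f$. Let $\chi$ be a smooth function on $\pi^{-1}(B)$ equal to $1$ near this section and to $0$ near the others. Let $\beta$ be a compactly supported form of top degree on $B$ with integral $1$, and put $\eta:=\chi\,\pi^*\beta$. Then $\mathrm{d}\eta$ is closed and has compact support in $U(\matC)$. Hence (A) gives
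\[
 \mu=\delta_{\dv f}(\eta)=\pm(\mathrm{d}^ch)(\mathrm{d}\eta)=0.\qedhere
\]
\end{proof}

\end{document}
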